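\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\sO}{\mathcal O}
\newcommand{\sM}{\mathcal M}
\newcommand{\sC}{\mathcal C}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sX}{\mathcal X}
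\newcommand{\tr}{\mathsf T}
\newcommand{\st}{\mathsf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ini}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[White noise FSI and the Navier slip condition]{A fluid-structure interaction problem with space-time white noise, and renormalization of the Navier slip condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional Navier-Stokes equations in a periodic channel bounded by a moving, purely elastic beam that is driven by space-time white noise. With the no-slip coupling we prove local pathwise existence and uniqueness. With the Navier slip coupling the problem is singular. If the beam is not initially flat, the solutions driven by the first $N$ Fourier modes of the noise do not stay bounded in the natural solution space. They converge almost surely once an explicit tangential stress of size $\log N$, which depends nonlocally on the interface, is added to the slip law. As a consequence, noise of vanishing amplitude $(\log N)^{-1/2}$ leaves a finite deterministic stress on a slipping interface.
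\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscous incompressible fluid whose upper boundary is an undamped elastic beam, subject to a random force that is white in both space and time. The coupling takes place at the current position of the beam, so the fluid domain is random and is one of the unknowns. For the deterministic theory of fluid-structure interaction (FSI) we refer to \cite{CDEG,GrH}, and to \cite{MC} for the slip condition.

Space-time white noise was brought into FSI by Kuan and \v{C}ani\'c \cite{KC}, in a reduced model with a fixed flat interface. On moving domains, martingale solutions were constructed by Tawri and \v{C}ani\'c \cite{TC} and by Breit, Mensah and Moyo \cite{BMM} for the no-slip coupling, and by Tawri \cite{T}, whose paper is our starting point, for the Navier slip coupling. Later work treats compressible fluids \cite{KT,CG}, the effect of transport noise on self-intersection \cite{BM}, and strong pathwise solutions for a damped plate \cite{BHR}. The solutions in this line of work have finite energy. White noise injects energy at an infinite rate, and the energy inequality is then of no use.

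The main result, Theorem \ref{main}, shows that the two standard coupling conditions respond to white noise in different ways. The no-slip problem is locally well posed. The slip problem needs a renormalization. If the noise is truncated at frequency $N$, the tangential stress
\[
c_N\,\partial_x\vartheta[\eta],\qquad c_N=\frac1{2\pi}\sum_{k=1}^N\frac1k,
\]
has to be added to the slip law, where $\vartheta[\eta]$ is the functional of the displacement $\eta$ given in \eqref{theta}. With this term the solutions converge, and without it they cannot. {\bf To our knowledge this is the first well-posedness theorem for a moving boundary Navier-Stokes problem with space-time white noise.} It also shows that the deterministic slip model is not stable under small rough perturbations. The results are local in time, the noise is additive, and the beam moves vertically. The longitudinal displacement allowed in \cite{T} is not treated.

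The first difficulty is that all the damping of the beam comes from the fluid. It is of first order, as in the resolvent analysis of Badra and Takahashi \cite{BT}, and its principal part depends on the unknown interface. Subtracting a fixed Gaussian process, as Da Prato and Debussche do \cite{DD}, therefore gains no regularity. We solve the linear problem on every rough moving domain near the initial one, and subtract a linear evolution that depends on the solution. Evolutions of this kind are used for dispersive equations in \cite{Br,DNY}.

The second difficulty is a product that diverges logarithmically when the fluid is allowed to slip. It is a radiation stress of the bending waves, comparable to that of water waves \cite{LS}. A wave of frequency $k$ has speed $2|k|$ and a lifetime of order $1/|k|$, so it samples a piece of the interface of length of order one. This makes the counterterm nonlocal, unlike those for quasilinear parabolic equations \cite{OW,GH1}. Logarithmic renormalization of a boundary condition on a fixed domain appears in \cite{GH2}, and the logarithmic scaling of the noise amplitude in \cite{HRW}. We identify the divergence by combining the energy balance of the waves with Lamb's viscous boundary layer \cite[\S349]{L}.

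Finally, the interface is itself a function of the noise. We deal with this by proving a concentration estimate that is strong enough to hold for all admissible interfaces at once. The nonlinear problem is then solved pathwise.

\section{Problem setup}

\subsection{The deterministic model and its weak form}
Let $\TT=\R/2\pi\mathbb Z$. The beam has a displacement $\eta(t,x)>-1$ with zero mean in $x\in\TT$, and the fluid occupies $\Omega_\eta(t)=\{0<y<1+\eta(t,x)\}$. Primes on functions denote $x$-derivatives. We set
\[
v=\partial_t\eta,\qquad \bt=(1,\eta'),\qquad \bn=(-\eta',1),\qquad S=|\bn|.
\]

\noindent{\bf The fluid subproblem:} With $\nu>0$ and the stress $\sigma=-\pi I+2\nu\mathbf D(\bu)$,
\[
\partial_t\bu+(\bu\cdot\nabla)\bu=\nabla\cdot\sigma,\quad \nabla\cdot\bu=0\quad\text{in }\Omega_\eta(t),\qquad \bu=0\quad\text{on }y=0.
\]

\noindent{\bf The structure subproblem:} For a force $\xi$ with amplitude $\varepsilon\in\R$,
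\[
\partial_t^2\eta+\eta''''=-\sigma\bn\cdot\mathbf e_2+\varepsilon\xi .
\]

\noindent{\bf The coupling:} On the interface $\bu\cdot\bn=v$. In addition we impose either the no-slip condition $\bu=v\mathbf e_2$, or the slip condition
\begin{equation}\label{slip}
\sigma\bn\cdot\bt=-\gamma S\,(\bu-v\mathbf e_2)\cdot\bt+b\,\vartheta[\eta]',\qquad \gamma\ge0,\quad b\in\R .
\end{equation}
Navier's law is the case $b=0$. To define the last term, put $\mathsf r=(1+p^2)/\nu$ for $p\in\R$, and
\begin{equation}\label{a}
\mathsf a(p)=\frac{i}{\mathsf r^2}\Big((2-i\mathsf r)^2-4\sqrt{1-i\mathsf r}\Big),\qquad a(p)=\Re\mathsf a(p).
\end{equation}
Then
\begin{equation}\label{theta}
\vartheta[\eta]=e_++e_-,\qquad\text{where}\qquad \pm2e_\pm'+a(\eta')e_\pm=1\quad\text{on }\TT .
\end{equation}

\begin{lem}\label{flat}
We have $a>0$ and $\vartheta[\eta]'=-\frac12a(\eta')(e_+-e_-)$. The map $\eta'\mapsto\vartheta[\eta]'$ is smooth on $C(\TT)$, with derivatives bounded on bounded sets. If $\vartheta[\eta]'\equiv0$, then $\eta\equiv0$.
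\end{lem}
\begin{proof}
With $\zeta=\Re\sqrt{1+i\mathsf r}>1$ one finds $a=(2\zeta-1)\zeta^{-2}(\zeta^2-1)^{-1/2}$. This is positive and strictly decreasing in $|p|$. Hence \eqref{theta} has unique solutions, which depend smoothly on the coefficient. Subtracting the two equations gives the formula for $\vartheta'$. If $\vartheta'\equiv0$, then $e_+=e_-$ is constant. So $a(\eta')$ and $|\eta'|$ are constant, and $\eta=0$ by periodicity.
\end{proof}

Let $\bq$ be divergence free, compactly supported in time and zero on $y=0$. Put $\psi=\bq\cdot\bn$, so that $\bq=\psi\mathbf e_2+\bq_1\bt$ on the interface. Testing the fluid equation with $\bq$ and the beam equation with $\psi$ gives
\begin{multline}\label{weak}
\iint_{\Omega_\eta}\big(2\nu\mathbf D(\bu):\mathbf D(\bq)-\bu\cdot(\partial_t\bq+\bu\cdot\nabla\bq)\big)+\iint_\TT(\eta''\psi''-v\,\partial_t\psi)\\
=\iint_\TT\big(\varepsilon\xi\psi+(b\,\vartheta[\eta]'-\gamma S^3\bu_1)\bq_1\big).
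\end{multline}
In the no-slip case we require $\bq_1=0$ on the interface.

\subsection{Stochastic framework on a fixed domain}
Let $B_k$, $k\ge1$, be independent complex Brownian motions with $\bE|B_k(t)|^2=t$, and let $B_{-k}=\overline{B_k}$. For $N\in\mathbb N\cup\{\infty\}$ we take
\[
\xi=\xi^N=\one_{[0,1]}(t)\,(2\pi)^{-1/2}\sum_{0<|k|\le N}e^{ikx}\dot B_k(t).
\]
Thus $\xi^\infty$ is space-time white noise on $[0,1]\times\TT$. Its spatial mean is omitted because the pressure absorbs it.

\subsubsection{Function spaces}
Let $\sO=\TT\times(0,1)$, with points $(x,z)$, and let $\Gamma=\{z=1\}$, $d=1-z$ and $\nabla^\perp=(\partial_z,-\partial_x)$. Let $V$ consist of the divergence free $q\in H^1(\sO)^2$ that vanish at $z=0$. In the no-slip case we also require $q_1|_\Gamma=0$. We write
\[
\tr q=q_2|_\Gamma,\qquad \|q\|_{V_\lambda}=\|\nabla q\|_2+\lambda\|q\|_2,\qquad\text{and note that}\quad \sup_z\|q(\cdot,z)\|_{2}\lesssim\lambda^{-1/2}\|q\|_{V_\lambda}.
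\]

Let $(\tau,k)$ be dual to $(t,x)$, and let $|D|$ have symbol $|k|$. Take a dyadic partition of unity $\sum_\lambda\beta(\cdot/\lambda)=1$ on $(0,\infty)$, with $\beta=\beta_0^2$ and $\beta_0$ smooth, real and supported in $[\frac12,2]$. For $\lambda=2,4,\dots$ let $\Delta_\lambda$ have symbol $\beta(((\tau^2+k^4)/2)^{1/4}/\lambda)$. Let $\Delta_1$ collect the remaining frequencies, and write $f_\lambda=\Delta_\lambda f$. A \emph{multiplier at scale $\lambda$} has symbol $m_0(\tau/\lambda^2,k/\lambda)$, with $m_0$ in a bounded subset of $C_c^\infty(\R^2)$.

The norm of $L^\infty(\R;L^2)$, over $\TT$ or $\sO$, is written $\|\cdot\|$. We set $\|f\|_{B^r}=\sup_\lambda\lambda^r\|f_\lambda\|$. The space $B^r_p$ is defined in the same way with $L^\infty_tL^p_zL^2_x$. For pairs $U=(u,\eta)$ with $\eta$ of zero mean, and for forces $f$, let
\[
\|U\|_{\sX^s}=\sup_\lambda\lambda^{s-1}\big(\|u_\lambda\|_{L^\infty V_\lambda}+\lambda^{5/2}\|\eta_\lambda\|\big),\qquad
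\|f\|_{\sF^s}=\sup_\lambda\lambda^{s-1}\|f_\lambda\|_{L^\infty V_\lambda'} .
\]
White noise will give solutions in $\sX^s$ for $s<\frac12$. We fix
\[
s_0=0.45,\qquad s_1=0.6,\qquad s_2=0.7 .
\]

By Bernstein's inequality in $x$,
\begin{equation}\label{tri}
\|\Delta_{\lambda_1}(f_{\lambda_2}g_{\lambda_3})\|\lesssim\min_j\lambda_j^{1/2}\,\|f_{\lambda_2}\|\,\|g_{\lambda_3}\|,
\end{equation}
and the left side vanishes unless the two largest $\lambda_j$ are comparable. Summation gives the usual product rule
\begin{equation}\label{prod}
B^r\cdot B^{r'}\subset B^{\min(r,\,r',\,r+r'-1/2)}\qquad(r+r'>0,\quad r,r'\ne\tfrac12).
\end{equation}
For functions on $\sO$, both statements hold with H\"older's inequality in $z$. Elements of $B^{3/4}$ are $\frac14$-H\"older for the parabolic distance. If $m$ is a multiplier at scale $\lambda$ whose symbol $m_0$ vanishes near $0$, then
\begin{equation}\label{comm}
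\|m(fg)-f\,mg\|\lesssim\lambda^{-r-1/40}\|f\|_{B^{3/4}_\infty}\|g\|_{B^r},\qquad |r|\le0.7 .
\end{equation}
To see this, use H\"older continuity for the frequencies of $f$ much below $\lambda$, and \eqref{tri} for the others.

\subsubsection{ALE mappings}
Fix smooth initial data $(\bu_0,\eta_0,v_0)$, with $\eta_0>-1$ of zero mean and $\bu_0$ divergence free. We assume that they satisfy the boundary conditions on the velocity; \eqref{slip} is not required. We prescribe a past
\[
\eta^\ini=\eta_0+\iota(t)v_0,
\]
where $\iota\in C_c^\infty(\R)$ equals $t$ near $0$ and is so small that $\inf\eta^\ini>-1$.

Let $\varrho\in C_c^\infty((0,1)\times\R)$ be a probability density that is even in $x$, and put $\varrho_\ell=\ell^{-3}\varrho(t/\ell^2,x/\ell)$. Let $\chi(z)$ be smooth and nondecreasing, equal to $0$ near $z=0$ and to $1$ near $z=1$. For a displacement $\theta$ define
\[
\sE\theta=\chi(z)\,\varrho_{\delta d}*\theta,\qquad A=(x,z+\sE\theta),\qquad J=\det\nabla A=1+\partial_z\sE\theta .
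\]
The extension $\sE$ is \emph{causal}: its values before a given time depend only on the values of $\theta$ before that time. Choose $\sup\chi'$ close to $1$ and then $\delta$ small, so that $\inf J>0$ for $\theta=\eta^\ini$. Define
\[
\sK=\{\theta:\ \theta=\eta^\ini\text{ for }t\notin[0,2],\quad \|\theta-\eta^\ini\|_{B^{7/4}}\le\rho\},
\]
with $\rho$ so small that $J\ge c>0$ even when $\rho$ is doubled. Since $\widehat\varrho$ is a Schwartz function that is even in $k$,
\begin{equation}\label{ext}
\|\partial_z^j\sE\theta_\lambda(\cdot,\cdot,z)\|\lesssim\lambda^j(1+\lambda d)^{-9}\|\theta_\lambda\|,\qquad \partial_z\sE\theta_\lambda|_\Gamma=0 .
\end{equation}
For $\theta\in\sK$ it follows that $\nabla A$ is bounded in $B^{3/4}_\infty$ and $\frac14$-H\"older in $z$, that $J|_\Gamma=1$, and that $d^{-1/8}(J^{-1}-1)$ is bounded in $B^{5/8}_\infty$.

Take $\theta=\eta$ and use the Piola transform $\bu\circ A=J^{-1}\nabla A\,u$, and likewise for $\bq$. Then $u$ and $q$ take values in $V$, with $v=\tr u$ and $\psi=\tr q$. Put $q^*=\mathbf e_1+\nabla^\perp\sE\eta$. Differentiating $q=(\bq_1\circ A)q^*+(\bq_2\circ A)\mathbf e_2$ gives
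\[
\partial(\bq\circ A)=J^{-1}\nabla A\,(\partial q-J^{-1}q_1\partial q^*)
\]
for each derivative $\partial$ in $t,x,z$. Define
\begin{gather*}
\sM=J^{-1}\nabla A^T\nabla A,\qquad
\sC X:Y=2\nu J^{-1}\operatorname{sym}(\nabla A\,X\,\nabla A^{-1}):\operatorname{sym}(\nabla A\,Y\,\nabla A^{-1}),\\
\Pi=\sC\nabla u:\nabla q^*-\sM u\cdot\partial_tq^*,\qquad \overline\Pi_\theta(u,\eta)=\int_0^1\Pi\,dz .
\end{gather*}
Define also the functionals
\begin{align*}
\langle\sA_\theta u,q\rangle&=\int_\sO\partial_t(\sM u)\cdot q+\sC\nabla u:\nabla q,\qquad\qquad \langle\st g,q\rangle=\int_\Gamma g\,q_1,\\
\langle\sN_\theta(U),q\rangle&=\int_\sO J^{-1}\big(u_1\sC\nabla q^*+\sM u\otimes(u-\partial_t\sE\eta\,\mathbf e_2)\big):(\nabla q-J^{-1}q_1\nabla q^*)\\
&\qquad-\gamma\int_\Gamma S^3u_1q_1+\int_\sO\Pi\,(J^{-1}q_1-q_1|_\Gamma).
\end{align*}
We will allow $\theta\ne\eta$ in these formulas. In that case $J,\sM,\sC,S$ are computed from $\theta$, while $q^*$ and $\partial_t\sE\eta$ are computed from $\eta$. With the extra stress switched on together with the noise, \eqref{weak} becomes $\partial_t\eta=v=\tr u$ and
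\begin{equation}\label{eq}
\sA_\theta u+\tr^*(\partial_tv+\eta'''')=\varepsilon\tr^*\xi^N+\sN_\theta(U)+\st\big(\overline\Pi_\theta(u,\eta)+b\one_{[0,1]}\vartheta[\theta]'\big),\qquad\theta=\eta .
\end{equation}
In the no-slip case $\st=0$. In the slip case the trace inequality shows that $\st:B^{-5/8}\to\sF^{7/8}$ is bounded.

\begin{lem}[\bf Nonlinear terms]\label{nonlin}
Let $\theta\in\sK$.
\begin{enumerate}
\item The map $\sN:\sK\times\sX^{s_0}\to\sF^{s_2}$ is bounded and Lipschitz on bounded sets.
\item The bilinear map $\overline\Pi_\theta$ is bounded into $B^{-5/8}$, and Lipschitz in $\theta$, if one argument comes from $\sX^{s_0}$ and the other from $\sX^{s_1}$.
\item For $s_0\le s<\frac12$ and any $\tilde\eta$, we have $\|\overline\Pi_\theta(u,\tilde\eta_\lambda)\|_{B^{-9/16}}\lesssim\lambda^{5/2-s}\|U\|_{\sX^s}\|\tilde\eta_\lambda\|$. The same holds for the derivatives in $\theta$, taken in the norm of $B^{13/8}$.
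\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{prod} and \eqref{ext}, if $U\in\sX^s$ with $s_0\le s\le s_2$, then
\begin{equation}\label{list}
\sM u,\ \nabla q^*\in B^s,\qquad \sC\nabla u,\ \partial_tq^*\in B^{s-1}.
\end{equation}
For $s<\frac12$ this only needs coefficients in $B^{5/8}_\infty$. The coefficients are smooth functions of $\theta\in B^{r+1}$ with values in the algebra $B^r_\infty$, for $r=\frac58$ and $r=\frac34$. Now (2) follows from \eqref{prod}, and (3) from \eqref{tri}.

For (1), the blocks of $u$, $\nabla q^*$ and $\partial_t\sE\eta$ are $O(\lambda^{1/6+1/4-s_0})$ in $L^\infty_tL^3_xL^4_z$, and this is summable. So the quadratic terms tested against $\nabla q$ lie in $L^\infty_tL^{3/2}_xL^2_z$ and give forces in $\sF^{5/6}$. The cubic terms tested against $q_1$ lie in $L^\infty_tL^1(\sO)$ and give forces in $\sF^1$. For the friction, $S^3u_1|_\Gamma\in B^{s_0-1/2}$.

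It remains to treat the last integral in $\sN_\theta$. By \eqref{ext}, a factor $d^{1/8}$ improves the regularity of $\nabla q^*$ and $\partial_tq^*$ by $\frac18$. Since $2s_0-1+\frac18>0$, we get $d^{1/8}\Pi\in B^{s_0-1}_1$, and therefore also $(J^{-1}-1)\Pi\in B^{s_0-1}_1$. Write
\[
J^{-1}q_1-q_1|_\Gamma=(J^{-1}-1)q_1+(q_1-q_1|_\Gamma),
\]
and use $\|q(\cdot,z)-q(\cdot,1)\|_2\lesssim d^{1/8}\lambda^{-3/8}\|q\|_{V_\lambda}$. The resulting force is in $\sF^{s_0+3/8}$. All these terms are multilinear in $U$, which gives the Lipschitz bounds.
\end{proof}

\subsubsection{Definition of solutions}
Let $u_0\in V$ be the transform of $\bu_0$, and let $U^\ini=(\frac{d\iota}{dt}u_0,\eta^\ini)$. Let $f^\ini\in L^\infty V'$ be the left side of \eqref{eq} minus its right side, evaluated at $U^\ini$ with $\varepsilon=b=0$.

\begin{defn}[\bf Pathwise solution]\label{def}
Let $0<T\le1$. A solution on $[0,T]$ is a pair $U\in\sX^{s_0}$ such that
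\begin{enumerate}
\item $U=U^\ini$ for $t\le0$, and $\eta$ agrees for $t\le T$ with some $\theta\in\sK$;
\item on $(-\infty,T)$ we have $\partial_t\eta=\tr u$, and \eqref{eq} holds with $\one_{t<0}f^\ini$ added to its right side.
\end{enumerate}
In the slip case we also require $U\in\sX^{s_1}$, so that $\overline\Pi$ is defined. Solutions that agree for $t<T$ are identified.
\end{defn}

For slip, this definition is meant for $N<\infty$. The case $N=\infty$ is covered by Definition \ref{defren}.

\section{The linear problem on a prescribed moving domain}

Let $\mu$ be a large dyadic number and $D_t=\partial_t+\mu^2$. For $\theta\in\sK$, with $v=\tr u$, set
\[
\sL_\theta U=\big(\sA_\theta u+\mu^2\sM u+\tr^*(D_tv+\eta''''),\ \ D_t\eta-v\big).
\]
The artificial damping $\mu^2$ will be added back in Section \ref{sec:fix}. Let $\chi_0\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. For $\psi$ of zero mean put $\sR\psi=-\nabla^\perp(\chi_0(d|D|)\partial_x^{-1}\psi)\in V$. Then
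\begin{equation}\label{R}
\tr\sR\psi=\psi,\qquad \|\sR e^{ikx}\|_{V_\lambda}^2\lesssim|k|+\lambda^2/|k| .
\end{equation}

\begin{thm}[\bf Uniform estimates]\label{lin}
There is a $\mu$ such that, for all $\theta\in\sK$, $s\in[s_0,s_2]$, $f\in\sF^s$ and $g\in B^{s+1/2}$ of zero mean, the equation $\sL_\theta U=(f,g)$ has a unique solution in $\sX^s$, and
\[
\|U\|_{\sX^s}\lesssim\|f\|_{\sF^s}+\|g\|_{B^{s+1/2}} .
\]
If $U\in\sX^s$ and $\sL_\theta U=0$ for $t<t_0$, then $U=0$ for $t<t_0$. The operator $\sL_\theta^{-1}$ has bounded derivatives of every order in $\theta\in B^{7/4}$. For $s<\frac12$ the same holds in the norm of $B^{13/8}$.
\end{thm}
\begin{proof}
\emph{Step 1: localization.} Merge the blocks $\lambda\le\mu$ into one block with index $\mu$, and denote the resulting norms by $|\cdot|_\mu$. Estimate \eqref{comm} holds uniformly in $\mu$ when $g$ is measured in these norms, and then it also holds for the lowest block. Fix a small $\delta_0$. Split each $\Delta_\lambda$ into boundedly many multipliers $m$ at scale $\lambda$. Each is supported in one of the sets $\{|k|\le\lambda/4\}$ and $\{|k|\ge\lambda/8\}$, and in a strip $|\tau-\tau_0|\le\delta_0\lambda^2$ centered at a point of its support.

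Let $\sM^\lambda=\sum_{\lambda'\le\lambda}\sM_{\lambda'}$, so that $|\sM-\sM^\lambda|+\lambda^{-2}|\partial_t\sM^\lambda|\lesssim\lambda^{-1/4}$. Apply \eqref{comm} to $m$ and to $\lambda^{-2}D_tm$. The complex valued pair $mU$, which we rename $(u,\eta)$, then satisfies
\begin{equation}\label{block}
(\sM^\lambda D_tu,q)+(\sC\nabla u,\nabla q)+(D_tv+\eta'''',\tr q)=\langle\hat f,q\rangle,\qquad D_t\eta=v+\hat g
\end{equation}
for all $q\in V$, with Hermitian products, where
\[
\|\hat f\|_{L^\infty V_\lambda'}+\lambda^{3/2}\|\hat g\|\le R:=C(\delta_0)\lambda^{1-s}\big(|(f,g)|_\mu+\mu^{-1/40}|U|_\mu\big).
\]
We will show that
\begin{equation}\label{goal}
\|u\|_{L^\infty V_\lambda}+\lambda^{5/2}\|\eta\|\lesssim R .
\end{equation}
For large $\mu$ this gives the a priori estimate $|U|_\mu\lesssim|(f,g)|_\mu$.

Since $\nabla A$ is uniformly continuous, a partition of unity and Korn's inequality give, for large $\mu$,
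\begin{equation}\label{gar}
(\sC\nabla q,\nabla q)+\mu(\sM^\lambda q,q)\ge c\|\nabla q\|_2^2 .
\end{equation}
Put $\omega=\mu^2+i\tau_0$. By Bernstein's inequality in $t$, the operator $D_t-\omega$ has norm at most $\delta_0\lambda^2$ on the functions in \eqref{block}.

\emph{Step 2: the case $|k|\le\lambda/4$.} Here $|\omega|\ge\lambda^2/3>5k^2$. Let $M=\|u\|_{L^\infty V_\lambda}+\lambda\|v\|+\lambda^3\|\eta\|$. Replace $D_t$ by $\omega$ in \eqref{block}, eliminate $\eta$ and take $q=u$. At each time,
\[
\Big|\omega\big((\sM^\lambda u,u)+\|v\|_2^2\big)+\omega^{-1}\|v''\|_2^2+(\sC\nabla u,\nabla u)\Big|\lesssim(R+\delta_0M)M .
\]
The real part controls $\|\nabla u\|_2^2$ by \eqref{gar}. The modulus then controls $\lambda^2(\|u\|_2^2+\|v\|_2^2)$. Also $\lambda^3\|\eta\|\lesssim\lambda\|v\|+R+\delta_0M$. Hence $M\lesssim R$ if $\delta_0$ is small.

\emph{Step 3: the case $|k|\ge\lambda/8$.} Now $\|u\|_{V_\lambda}\lesssim\|\nabla u\|_2$ and $\|\sR\psi\|_{V_\lambda}\lesssim\lambda^{1/2}\|\psi\|_2$. For a small $\delta_1$ let
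\[
H=\tfrac12\big((\sM^\lambda u,u)+\|v\|_2^2+\|\eta''\|_2^2\big)+\delta_1\lambda\Re\big((\sM^\lambda u,\sR\eta)+(v,\eta)\big).
\]
This is comparable to its first term. Test \eqref{block} with $u+\delta_1\lambda\sR\eta$ and use $\lambda\|v\|_2^2\lesssim\|u\|_{V_\lambda}^2$. The terms containing $\partial_t\sM^\lambda$ and the second term of \eqref{gar} are absorbed for large $\mu$, and we obtain
\begin{multline*}
\frac{dH}{dt}+2\mu^2H+c\|u\|_{V_\lambda}^2+\delta_1\lambda\|\eta''\|_2^2\\
\le CR\big(\|u\|_{V_\lambda}+\lambda^{1/2}\|\eta''\|_2\big)+C\delta_1\|u\|_{V_\lambda}\big(\|u\|_{V_\lambda}+\lambda^{-1/2}\|\eta''\|_2\big).
\end{multline*}
Thus $\frac{dH}{dt}+c\lambda H\le CR^2$. As $H$ is bounded on $\R$, it follows that $\lambda H\lesssim R^2$, so
\[
\lambda^{1/2}\|v\|+\lambda^{5/2}\|\eta\|\lesssim R .
\]
Next test \eqref{block} with $u-\sR v$, for which the beam term vanishes. Replace $D_t$ by $\omega$ and take real parts. This gives $\|u\|_{L^\infty V_\lambda}\lesssim R+\lambda^{1/2}\|v\|+\delta_0\|u\|_{L^\infty V_\lambda}$, which proves \eqref{goal}.

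\emph{Step 4: existence and causality.} Let $\sL_0$ be the operator with $A=\mathrm{id}$. For each $k$ and each $\omega$ with $\Re\omega\ge\mu^2$, its Fourier-Laplace transform is invertible by the Lax-Milgram lemma. The inverse is holomorphic and bounded in $\omega$. So $\sL_0U=(f,g)$ has a tempered solution, which is supported in $t\ge t_0$ if $(f,g)$ is. Its blocks are bounded, and \eqref{goal} applies to them with no commutator term. Hence $U\in\sX^s$.

By \eqref{list}, the operator $\sL_\theta-\sL_0$ is bounded from $\sX^s$ to $\sF^s\times\{0\}$. Steps 1--3 apply to convex combinations of $\sL_0$ and $\sL_\theta$. The method of continuity, on the Banach space $\{U\in\sX^s:\sL_0U\in\sF^s\times B^{s+1/2}\}$, shows that $\sL_\theta$ is invertible. The same argument works on the closed subspaces of elements supported in $t\ge t_0$.

Suppose that $U\in\sX^s$ and $\sL_\theta U=0$ for $t<t_0$. Let $t_1<t_0$, and let $\phi(t)$ be smooth, equal to $1$ for $t\le t_1$ and supported in $t<t_0$. Then $\sL_\theta(\phi U)=\partial_t\phi\,(\sM u+\tr^*v,\eta)$ is an admissible right side supported in $t\ge t_1$. Therefore $U=0$ for $t<t_1$. The statements on derivatives in $\theta$ follow from \eqref{prod} and the resolvent identity.
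\end{proof}

We fix this $\mu$. From now on, a bound by $\lambda^{r+}$ means a bound by $C_\epsilon\lambda^{r+\epsilon}$ for every $\epsilon>0$.

\begin{lem}[\bf The linear response to the noise]\label{Z}
Almost surely, for all $\theta\in\sK$ and $N\le\infty$, the equation $\sL_\theta Z=(\tr^*\xi^N,0)$ has a unique solution $Z^N_\theta\in\sX^{s_0}$. It is linear in the noise, and causal in the noise and in $\theta$. For $s<\frac12$, the $\sX^s$ norms of $Z^N_\theta$ and of its derivatives in $\theta\in B^{13/8}$ are bounded, uniformly in $\theta$ and $N$, by random variables with finite moments. Moreover $Z^N_\theta\in\sX^{s_2}$ for $N<\infty$, and
\[
\|Z^N_\theta-Z^\infty_\theta\|_{\sX^{s_0}}\lesssim N^{-1/20+}.
\]
\end{lem}
\begin{proof}
Let $\eta^0$ be the causal solution of $(D_t^2+|D|D_t+\partial_x^4)\eta^0=\xi^N$. Put $v^0=D_t\eta^0$, $u^0=\sR v^0$ and $Z^0=(u^0,\eta^0)$. The transfer functions of the $k$th modes of $v^0$ and $\eta^0$ have squared $L^2(d\tau)$ norms $O(|k|^{-1})$ and $O(|k|^{-5})$. On the region $|\tau|\sim\lambda^2\gg k^2$ these squared norms are $O(\lambda^{-2})$ and $O(\lambda^{-6})$. By It\^o's isometry and \eqref{R}, the function
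\[
t\mapsto\bE\big(\|u^0_\lambda(t)\|_{V_\lambda}^2+\lambda^5\|\eta^0_\lambda(t)\|_2^2\big)
\]
is $O(\lambda)$ in $L^1\cap L^\infty(\R)$. For fixed finite $N$ it is bounded there uniformly in $\lambda$. Equivalence of Gaussian moments and Bernstein's inequality in $t$ now show that $\|Z^0\|_{\sX^s}$ has finite moments for $s<\frac12$, and for $s<1$ if $N<\infty$.

Passing from $N=\infty$ to a finite $N$ truncates the Fourier series of $Z^0$ in $x$. This does not increase any block, and leaves the blocks with $\lambda<N/4$ unchanged. All the claims follow from Theorem \ref{lin} and the formula
\[
Z^N_\theta=Z^0+\sL_\theta^{-1}\big(\tr^*|D|v^0-\sA_\theta u^0-\mu^2\sM u^0,\ 0\big).\qedhere
\]
\end{proof}

\section{Passing $N\to\infty$ in the singular term}

This section concerns the slip case only. We write $(u,\eta)=Z^N_\theta$ and $v=\tr u$, and we take $\lambda$ large. Unless stated otherwise, constants may depend on the realization of the noise, but not on $\lambda$, $N$ or $\theta\in\sK$.

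Define the load $F=\xi^N-D_tv-\eta''''$ and the wave variable $w=v+i\eta''$. Then
\begin{equation}\label{w}
\sA_\theta u+\mu^2\sM u=\tr^*F,\qquad (D_t-i\partial_x^2)w=\xi^N-F .
\end{equation}
Call a multiplier at scale $\lambda$ \emph{admissible} if it is supported where $|k|\sim\lambda$. For admissible $n$,
\begin{equation}\label{sizes}
\|u_\lambda\|_{L^\infty V_\lambda}\lesssim\lambda^{1/2+},\quad \|w_\lambda\|\lesssim\lambda^{0+},\quad \|\xi^N_\lambda\|+\|F_\lambda\|\lesssim\lambda^{3/2+},\quad \|nF\|\lesssim\lambda^{1+}.
\end{equation}
The first two bounds are Lemma \ref{Z}. The bound for $\xi^N$ follows from It\^o's isometry as in the proof of that lemma. The bounds for $F$ follow by testing the first equation in \eqref{w} with $\sR\psi$ and using \eqref{R}.

\subsection{Free waves}
Put $h=\lambda^{-5/4}$. Let $j\in C_c^\infty(0,1)$ be a probability density, and define the causal average
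\[
\sJ f(t)=\int h^{-1}j(r/h)\,e^{ir\partial_x^2}f(t-r)\,dr .
\]
For a multiplier $n$, let $n^\circ$ be the spatial multiplier obtained by setting $\tau=-k^2$ in its symbol.

\begin{lem}\label{free}
Let $P$ be a spatial multiplier with bounded symbol supported where $|k|\sim\lambda$, and let $n$ be admissible. Then $\|Pw\|\lesssim\lambda^{0+}$, and
\[
\|nw-n^\circ w\|+\|(1-\sJ)Pw\|+\|(1-\sJ^*)Pw\|\lesssim\lambda^{-1/8+}.
\]
\end{lem}
\begin{proof}
On the range of $P\Delta_{\lambda'}$ with $\lambda'\gg\lambda$, the operator $L=\partial_t-i\partial_x^2$ has an inverse of norm $O(\lambda'^{-2})$. By \eqref{w} and \eqref{sizes} this gives the bound for $Pw$. It also gives $PF=F^a+LF^b$, with $\|F^a\|\lesssim\lambda^{1+}$ and $\|F^b\|\lesssim\lambda^{-1/2+}$. Hence
\[
L(Pw+F^b)=P\xi^N-F^a-\mu^2Pw .
\]
By Kolmogorov's criterion and the Borel-Cantelli lemma, the process $\int_0^te^{ik^2r}dB_k(r)$ has $C^\alpha[0,1]$ norm $O(|k|^{0+})$ for each $\alpha<\frac12$. For $|r|\le h$, Duhamel's formula therefore gives
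\[
\|Pw(t)-e^{ir\partial_x^2}Pw(t-r)\|_2\lesssim\lambda^{0+}\big((\lambda h)^{1/2}+\lambda h+\lambda^{-1/2}\big)\lesssim\lambda^{-1/8+}.
\]
This proves the bounds for $\sJ$ and $\sJ^*$. It also proves the bound for $n$, whose kernel decays rapidly beyond the time scale $\lambda^{-2}\ll h$.
\end{proof}

For families of functions on $\R\times\TT$ indexed by $\lambda$, we write $f\approx g$ if there are deterministic $\kappa>0$ and $l\in\mathbb N$ such that
\[
\Big|\iint(f-g)\phi\Big|\lesssim\lambda^{-\kappa}\|\phi\|_{C^l}
\]
for every $\phi$ supported in a time interval of length one. We call $f$ \emph{moderate} if $\|f\|_{L^\infty_tL^1_x}\lesssim\lambda^{0+}$. We will use three rules.
\begin{enumerate}
\item[(i)] If $f$ has polynomial size in some $B^r$, and its spectrum is at distance $\gtrsim\lambda$ from the origin, then $f\approx0$.
\item[(ii)] If $\|f\|\,\|g\|\lesssim\lambda^{0+}$, then $(nf)\bar g\approx f\,\overline{n^*g}$. Here $n$ may be an admissible multiplier, its spatial version $n^\circ$, or $\sJ n^\circ$. Indeed, the commutator of any of these with $\phi$ is $O(\lambda h)\|\phi\|_{C^3}$.
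\item[(iii)] Let $f_p\approx0$, and let $\partial_p^if_p$ be moderate for $i\le2$, locally uniformly in $p\in\R$. Then $f_p|_{p=\theta'}\approx0$.
\end{enumerate}
To prove (iii), let $p^\Lambda$ be a mollification of $\theta'$ at parabolic scale $1/\Lambda$. Let $(\chi_i)$ be a partition of unity in $p$ with mesh $1/\Lambda$ and centers $p_i$. Since $\sup_p|\partial_pf_p|$ is moderate, the function $f_p|_{p=\theta'}-\sum_i\chi_i(p^\Lambda)f_{p_i}$ is $O(\Lambda^{-1/4}\lambda^{0+})$ in $L^\infty_tL^1_x$. The test functions $\phi\chi_i(p^\Lambda)$ cost a fixed power of $\Lambda$. It suffices to take $\Lambda$ to be a small power of $\lambda$.

\subsection{The fluid load}
Let $P_\pm$ project onto $\pm k>0$. Let $Q$ be a smooth even cutoff in $k/\lambda$, equal to $1$ for $\lambda/3\le|k|\le3\lambda$ and supported in $\lambda/4\le|k|\le4\lambda$. Let $m$ be admissible, with real even symbol equal to $1$ on $\{\lambda/8\le|k|\le8\lambda,\ |\tau|\le12\lambda^2\}$, and write $\tilde f=mf$. Set
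\[
E_\pm=|\beta_0(|D|/\lambda)P_\pm w|^2,\qquad \psi_\pm=|D|^{-1}P_\pm Qw_\lambda .
\]
The moderate functions $E_\pm$ measure the energy of the waves moving to the right and to the left.

\begin{lem}\label{load}
We have
\[
\tilde F\,\overline{\psi_\pm}\approx\tfrac12\mathsf a(\theta')E_\pm,\qquad \overline\Pi_\theta(u,\eta_\lambda)\approx\tfrac12a(\theta')(E_+-E_-).
\]
\end{lem}
\begin{proof}
\emph{Step 1: testing with boundary layers.} Call $\Phi$ a \emph{layer} if it vanishes near $z=0$, has spectrum in the support of $Q\Delta_\lambda$, and satisfies $\|(1+\lambda d)\partial_z^i\Phi\|\lesssim\lambda^{i-5/2+}$ for $i\le2$. Put $q=\nabla^\perp\Phi$. Apply $m$ to the first equation in \eqref{w}, and test with $\nabla^\perp(\phi\Phi)$. The terms that contain $\mu^2$ or a derivative of $\phi$ are $O(\lambda^{-1+})\|\phi\|_{C^2}$. Thus
\begin{equation}\label{G1}
\int_0^1\big(m(\sC\nabla u):\nabla q-m(\sM u)\cdot\partial_tq\big)\,dz\approx\tilde F\,\tr q .
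\end{equation}
By (i), the multiplier $m$ may be removed on the left.

We may also freeze the coefficients in \eqref{G1}. Let $\sM_p,\sC_p$ be the constant coefficients of the shear $(x,z)\mapsto(x,z+px)$, and let
\[
\sP_p(\Phi)=\int_0^1\big(\sC_p\nabla\tilde u:\nabla q-\sM_p\tilde u\cdot\partial_tq\big)\,dz .
\]
On $\Gamma$ we have $(\sM,\sC)=(\sM_{\theta'},\sC_{\theta'})$. So \eqref{comm} and H\"older continuity in $z$ turn \eqref{G1} into
\begin{equation}\label{G2}
\sP_{\theta'}(\Phi)\approx\tilde F\,\tr q .
\end{equation}

\emph{Step 2: Lamb's layer.} Fix $p$. In this step let $S=(1+p^2)^{1/2}$, and use the orthonormal coordinates $(y_1,y_2)=(Sx-pd/S,\,-d/S)$ in the sheared half-plane. For $k\ne0$ put
\[
\ell=|k|/S,\qquad \omega=-ik^2,\qquad \varpi=(\ell^2+\omega/\nu)^{1/2}.
\]
Consider the divergence free field whose component along $y_2$ is
\[
\Big(\big(1+\tfrac{2\nu\ell^2}\omega\big)e^{\ell y_2}-\tfrac{2\nu\ell^2}\omega e^{\varpi y_2}\Big)e^{iky_1/S}.
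\]
It solves $\omega\bq-\nu\Delta\bq+\nabla\pi=0$ with $\pi=-\ell^{-1}(\omega+2\nu\ell^2)e^{\ell y_2+iky_1/S}$. On the boundary its normal component is $e^{ikx}$, its tangential stress vanishes, and its normal stress is
\[
\frac{(\omega+2\nu\ell^2)^2-4\nu^2\ell^3\varpi}{\omega\ell}\,e^{ikx}=S|k|\,\mathsf a(p)\,e^{ikx}.
\]
Superpose these fields so that the normal component is $\overline{\psi_\pm}/S$, and cut off the stream function near $z=0$. We obtain a layer $\Phi^p$, whose derivatives in $p$ are also layers, such that $q^p=\nabla^\perp\Phi^p$ satisfies $\tr q^p=\overline{\psi_\pm}$. For every $\hat u\in V$, Green's formula gives
\[
\int_\sO\sC_p\nabla\hat u:\nabla q^p+\sM_p\hat u\cdot i\partial_x^2q^p=\mathsf a(p)\int_\TT\tr\hat u\;|D|\overline{\psi_\pm}+O(e^{-c\lambda})\|\hat u\|_{H^1}.
\]
Take $\hat u=\nabla^\perp(\phi\Psi)$, where $\Psi=-\partial_x^{-1}\tilde u_2$ is the stream function of $\tilde u$. Derivatives of $\phi$ again contribute $O(\lambda^{-1+})$. Lemma \ref{free}, applied to $n=\lambda^{-2}(\partial_t-i\partial_x^2)Q\Delta_\lambda$, for which $n^\circ=0$, lets us replace $i\partial_x^2q^p$ by $-\partial_tq^p$. Hence
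\[
\sP_p(\Phi^p)\approx\mathsf a(p)\,\tilde v\,|D|\overline{\psi_\pm}.
\]
On the other hand, \eqref{G2} gives $\sP_{\theta'}(\Phi^p)\approx\tilde F\,\overline{\psi_\pm}$. By (iii) we may put $p=\theta'$ in both relations, and so
\[
\tilde F\,\overline{\psi_\pm}\approx\mathsf a(\theta')\,\tilde v\,|D|\overline{\psi_\pm}.
\]

Now $\tilde v=\frac12(\tilde w+\overline{\tilde w})$. By Lemma \ref{free}, the functions $\tilde w$ and $|D|\psi_\pm$ have time frequencies $\tau\le-c\lambda^2$, up to errors $O(\lambda^{-1/8+})$. So the term with $\overline{\tilde w}$ is $\approx0$ by (i). By Lemma \ref{free} and (ii), $\tilde w\,|D|\overline{\psi_\pm}\approx E_\pm$. Multiplying by $\mathsf a(\theta')$, as (iii) allows, proves the first claim.

\emph{Step 3: the singular term.} We have $(D_t^2+\partial_x^4)\eta=\xi^N-F$, and this operator is elliptic on the support of $(1-Q)\Delta_\lambda$. Hence $\|(1-Q)\eta_\lambda\|\lesssim\lambda^{-5/2+}$, and this part of $\eta_\lambda$ is negligible by Lemma \ref{nonlin}(3). The function $\Phi=\sE Q\eta_\lambda$ is a layer, with $\tr q=-Q\eta_\lambda'=\Re(\psi_+-\psi_-)$. So \eqref{G1}, with $m$ removed on the left, reads
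\[
\overline\Pi_\theta(u,Q\eta_\lambda)\approx\Re\big(\tilde F\,\overline{\psi_+}-\tilde F\,\overline{\psi_-}\big).
\]
The second claim now follows from the first.
\end{proof}

\subsection{Energy balance}
Let $c_{\lambda,N}=\frac1{2\pi}\sum_{1\le k\le N}\beta(k/\lambda)/k$. These numbers are uniformly bounded, and $\sum_\lambda c_{\lambda,N}=c_N$.

\begin{lem}\label{balance}
There are random functions $X_\pm$, supported in $[0,2]\times\TT$, such that
\[
\pm2E_\pm'+a(\theta')E_\pm\approx X_\pm .
\]
For each fixed $\theta\in\sK$ and $N$, with deterministic constants,
\begin{equation}\label{tail}
\mathbb P\big(\|X_\pm-c_{\lambda,N}\one_{[0,1]}\|_{H^{-2}}>\lambda^{-1/4}\big)\le C\exp(-\lambda^{1/5}).
\end{equation}
\end{lem}
\begin{proof}
Let $\sH=|D|^{-1/2}\beta_0(|D|/\lambda)P_\pm\sJ$, $Y=\sH w$ and $I=\sH\xi^N$. By \eqref{w},
\begin{equation}\label{en}
\partial_t|Y|^2+2\mu^2|Y|^2+2\partial_x\Im(\overline YY')+2\Re(\overline Y\sH F)=2\Re(\overline YI).
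\end{equation}
Since $\|Y\|\lesssim\lambda^{-1/2+}$, the first two terms are $\approx0$. By Lemma \ref{free} and (ii), $\Im(\overline YY')\approx\pm E_\pm$. The symbol of $\sJ$ decays rapidly in $h|\tau+k^2|$, so $\sH(F-\tilde F)$ is smaller than any power of $\lambda^{-1}$. Therefore, by (ii) and Lemmas \ref{free} and \ref{load},
\[
\overline Y\sH F\approx\tilde F\,\overline{\sH^*Y}\approx\tilde F\,\overline{\psi_\pm}\approx\tfrac12\mathsf a(\theta')E_\pm .
\]
For the right side of \eqref{en}, define
\[
Y^\flat(t)=e^{ih\partial_x^2}Y(t-h)+\int_0^he^{ir\partial_x^2}I(t-r)\,dr,\qquad X_\pm=2\Re(\overline{Y^\flat}I).
\]
Duhamel's formula gives $\|Y-Y^\flat\|\lesssim h\lambda^{1/2+}$. The H\"older bound in the proof of Lemma \ref{free} gives $\|I\|\lesssim h^{-1/2}\lambda^{0+}$. The product of these bounds is $\lambda^{-1/8+}$, which proves the first claim.

Now fix a deterministic $\theta$. By Lemma \ref{Z}, $Y$ is an adapted Gaussian process that is linear in the noise. The centered variable $I(t)$ depends only on the noise in $[t-h,t]$. The second term of $Y^\flat(t)$ depends only on the noise in $[t-2h,t]$. Hence the conditional expectation of $X_\pm(t)$, given the noise up to time $t-2h$, is deterministic. For $2h\le t\le1$, It\^o's isometry shows that it equals
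\[
2c_{\lambda,N}\int_0^\infty\!\!\int j(r+r_1)j(r_1)\,dr_1\,dr=c_{\lambda,N}.
\]
It is bounded for all $t$ and vanishes outside $[0,1+h]$.

It follows that $X_\pm$ is uncorrelated at times more than $2h$ apart. Also $\bE\|X_\pm(t)\|_{L^1}^2\lesssim\lambda^{-1+}h^{-1}$. Thus $\iint X_\pm\phi$ has variance $O(\lambda^{-1+})\|\phi\|_\infty^2$. Summing over a Fourier basis gives
\[
\bE\|X_\pm-c_{\lambda,N}\one_{[0,1]}\|_{H^{-2}}^2\lesssim\lambda^{-1+}.
\]
By hypercontractivity \cite[Ch.~5--6]{J}, a Hilbert space valued Gaussian polynomial $X$ of degree two satisfies $\mathbb P(|X|>r(\bE|X|^2)^{1/2})\le Ce^{-cr}$. This gives \eqref{tail}.
\end{proof}

\subsection{Almost sure convergence}

\begin{thm}\label{ren}
For $N<\infty$ and $(u,\eta)=Z^N_\theta$, let
\[
\Xi^N(\theta)=\overline\Pi_\theta(u,\eta)+c_N\one_{[0,1]}\vartheta[\theta]'.
\]
Almost surely, the maps $\Xi^N:\sK\to B^{-5/8}$ are bounded and Lipschitz uniformly in $N$, and they converge uniformly to a map $\Xi$. This map is causal in $\theta$ and in the noise.
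\end{thm}
\begin{proof}
We work on the ball $\sK$ with doubled radius. For $N\le\infty$ let
\[
G_\lambda^N(\theta)=\overline\Pi_\theta(u,\eta_\lambda)+c_{\lambda,N}\one_{[0,1]}\vartheta[\theta]'.
\]
By Lemmas \ref{flat}, \ref{nonlin}(3) and \ref{Z}, with derivatives taken in the norm of $B^{13/8}$,
\begin{equation}\label{crude}
\|\partial_\theta^iG^N_\lambda\|_{B^{-9/16}}\lesssim\lambda^{0+}\quad(i\le2),\qquad \|G_\lambda^N-G_\lambda^\infty\|_{B^{-9/16}}\lesssim\lambda^{-1/20+}\quad(N\ge\lambda^2).
\end{equation}

\emph{Step 1: a finite set of interfaces.} The functions $\theta-\eta^\ini$ are uniformly H\"older on a fixed compact set. So the logarithm of their covering number in the supremum norm is at most a power of the inverse accuracy. By interpolation, the same is true in $B^{13/8}$. Hence, for some $\kappa_1>0$, the ball has a deterministic $\lambda^{-\kappa_1}$-net in $B^{13/8}$ with at most $C\exp(\lambda^{1/10})$ points. By \eqref{tail} and the Borel-Cantelli lemma, almost surely $X_\pm\approx c_{\lambda,N}\one_{[0,1]}$, uniformly over $\theta$ in this net and $N\in\{1,\dots,\lambda^2,\infty\}$.

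\emph{Step 2: solving for the energy densities.} For such $\theta$ and $N$, let $e_\pm$ be given by \eqref{theta} with $\theta$ in place of $\eta$. The moderate functions $g_\pm=E_\pm-c_{\lambda,N}\one_{[0,1]}e_\pm$ satisfy
\[
\pm2g_\pm'+a(\theta')g_\pm\approx0 .
\]
Given $\phi$, solve $\mp2\varphi'+a(p^\Lambda)\varphi=\phi$ on $\TT$ at each time, with $p^\Lambda$ as in the proof of (iii). Then $\|\varphi\|_\infty\lesssim\|\phi\|_\infty$ and $\|\varphi\|_{C^l}\lesssim\Lambda^{2l}\|\phi\|_{C^l}$. Test with $\varphi$ and take $\Lambda$ to be a small power of $\lambda$. This shows that $g_\pm\approx0$. Lemmas \ref{load} and \ref{flat} now give $G^N_\lambda(\theta)\approx0$. By \eqref{crude}, this extends uniformly to all $\theta$ and all $N$.

\emph{Step 3: summation.} Testing with the kernels of the blocks, we see that $G^N_\lambda=O(\lambda^{-\kappa})$ in $B^{-l}$ for some $l$ and $\kappa>0$. Interpolation with \eqref{crude} gives the same bound in $B^{-5/8}$, with a smaller $\kappa$. On the original ball $\sK$, Taylor's formula with step $\lambda^{-\kappa/2}$ and the bound for $\partial_\theta^2G^N_\lambda$ give
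\[
\|\partial_\theta G^N_\lambda\|_{B^{7/4}\to B^{-5/8}}\lesssim\lambda^{-\kappa/2+}.
\]
So the series $\Xi^N=\sum_\lambda G_\lambda^N$ converges in the Lipschitz norm, uniformly in $N$. Each term converges uniformly in $\theta$ as $N\to\infty$, by Lemma \ref{Z}. Causality passes from $\Xi^N$ to the limit.
\end{proof}

\section{Passing to the limit in the nonlinear problem}\label{sec:fix}

We return to both coupling conditions. Write $Z=Z^N_\theta$, and abbreviate $\overline\Pi_\theta(u,\tilde\eta)$ by $\overline\Pi_\theta(U,\tilde U)$. We look for solutions of the form
\begin{equation}\label{ansatz}
U=U^\ini+\varepsilon Z+U^\sharp,\qquad U^\sharp\in\sX^{s_1}.
\end{equation}
For $N<\infty$, the argument of $\st$ in \eqref{eq} equals
\begin{equation}\label{split}
\overline\Pi_\theta(U-\varepsilon Z,U)+\varepsilon\overline\Pi_\theta(Z,U-\varepsilon Z)+\varepsilon^2\Xi^N(\theta)+b_*\one_{[0,1]}\vartheta[\theta]',\qquad b_*=b-\varepsilon^2c_N .
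\end{equation}
By Lemma \ref{nonlin}(2) and Theorem \ref{ren}, this expression still makes sense for $N=\infty$, with $\Xi^\infty=\Xi$ and any real $b_*$.

\begin{defn}[\bf Renormalized solution]\label{defren}
A renormalized solution of the slip problem on $[0,T]$, with parameters $(\varepsilon,b_*)$, is a pair of the form \eqref{ansatz} with $N=\infty$ that satisfies (1) and (2) of Definition \ref{def}, the argument of $\st$ being read as \eqref{split}.
\end{defn}

For $\varepsilon=0$ this is a solution of the deterministic problem with $b=b_*$. The next lemma provides smallness on short time intervals.

\begin{lem}\label{short}
Let $\chi_T(t)=\chi_0(t/2T)$ with $T\le1$, and let $-2\le r<r'<6$. If $f$ is supported in $t\ge0$, then
\[
\|\chi_Tf\|_{B^r}\lesssim T^{(r'-r)/2}\|f\|_{B^{r'}} .
\]
\end{lem}
\begin{proof}
Put $\Lambda=T^{-1/2}$. Let $K$ be convolution in time with $T^{-1}j_1(t/T)$, where $j_1\in C_c^\infty(2,3)$ has integral one and vanishing first and second moments. Then $\chi_TKf=0$, and
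\[
\|(1-K)f_\lambda\|\lesssim\min(1,\lambda/\Lambda)^6\lambda^{-r'}\|f\|_{B^{r'}}.
\]
Multiplication by $\chi_T$ shifts $\tau$ by $O(\Lambda^2)$, with rapidly decaying tails, and confines the support to a time interval of length $4T$. So, for $\|f\|_{B^{r'}}=1$, the blocks of $\chi_Tf=\chi_T(1-K)f$ are $O(\lambda^{-r'})$ for $\lambda\ge\Lambda$ and $O(\lambda^2T\Lambda^{-r'})$ for $\lambda\le\Lambda$. The claim follows.
\end{proof}

\begin{thm}[\bf Main result]\label{main}
Let the initial data be smooth and compatible, as in Section 2. Let $\varepsilon_N\to\varepsilon$, and in the slip case let $b_N-\varepsilon_N^2c_N\to b_*$. Then almost surely there is a $T>0$ such that, for every $N<\infty$, the problem with force $\varepsilon_N\xi^N$ and coefficient $b_N$ has a unique solution $U^N$ on $[0,T]$. These solutions converge in $\sX^{s_0}$ to a limit $U$, which depends causally on the noise. In particular $u^N\to u$ in $C([0,T];L^2(\sO))$ and $\eta^N\to\eta$ in $C([0,T];C^1(\TT))$. Moreover:
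\begin{enumerate}
\item {\rm(No-slip.)} $U$ is the unique solution driven by the white noise $\varepsilon\xi^\infty$.
\item {\rm(Slip.)} $U$ is the unique renormalized solution with parameters $(\varepsilon,b_*)$.
\end{enumerate}
If $\eta_0\not\equiv0$, the following also hold almost surely for the unmodified Navier law, $b_N=0$.
\begin{enumerate}
\item[(3)] {\rm(The counterterm is necessary.)} Let $\varepsilon_N=\varepsilon\ne0$. There is no $T>0$ for which solutions on $[0,T]$ exist and are bounded in $\sX^{s_0}$ along a subsequence $N\to\infty$.
\item[(4)] {\rm(Vanishing noise.)} Let $\varepsilon_N=c_N^{-1/2}$. Then $U$ is the deterministic solution with $b=-1$ in \eqref{slip}. On no interval $[0,T]$ does it solve the deterministic problem with $b=0$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Existence.} Let $y=(\theta-\eta^\ini,U^\sharp)$ be supported in $t\ge0$, with $\theta\in\sK$, and let $U=(u,\eta)$ be given by \eqref{ansatz}. Denote the expression \eqref{split} by $\Sigma$, and define
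\[
\sG(y)=\Big(\sN_\theta(U)+\st\Sigma+\one_{t<0}f^\ini+\mu^2(\sM u+\tr^*v),\ \ \mu^2\eta\Big)-\sL_\theta U^\ini .
\]
By the choice of $f^\ini$, this is supported in $t\ge0$. By Theorem \ref{lin}, $U$ is a solution on $[0,T]$ exactly when
\begin{equation}\label{fp}
y=\mathfrak F(y):=\big(\eta-\eta^\ini,\ \sL_\theta^{-1}\sG(y)\big)\qquad\text{for }t<T .
\end{equation}
In the no-slip case $\sG(y)\in\sF^{s_2}\times B^{s_2+1/2}$ for every $U\in\sX^{s_0}$, so every solution can be written in the form \eqref{ansatz}. In the slip case with $N<\infty$, the same is true by Lemma \ref{Z}.

By Lemmas \ref{flat}, \ref{nonlin} and \ref{Z}, and Theorems \ref{lin} and \ref{ren}, the map $\mathfrak F$ is causal. It is bounded and Lipschitz on bounded sets, from
\[
\mathcal Y_0=B^{7/4}\times\sX^{s_1}\qquad\text{to}\qquad\mathcal Y_1=B^{s_0+3/2}\times\sX^{s_2},
\]
uniformly in $N\le\infty$ and in bounded $(\varepsilon,b_*)$. Apply Lemma \ref{short} to $u$, $\nabla u$ and the displacements. It shows that $\chi_T:\mathcal Y_1\to\mathcal Y_0$ has norm $O(T^{1/20})$ on elements supported in $t\ge0$. So, for a small $T$ independent of $N$, the map $\chi_T\mathfrak F$ is a contraction on the elements of $\mathcal Y_0$ with support in $[0,2]$ and norm at most $\rho/2$. Its fixed point satisfies \eqref{fp}.

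\emph{Convergence.} By Lemma \ref{Z} and Theorem \ref{ren}, these contractions converge uniformly as $N\to\infty$. Hence their fixed points converge, and $U^N\to U$ in $\sX^{s_0}$. The Picard iterates are causal in the noise, and so is their limit.

\emph{Uniqueness.} Let $y_1$ be the fixed point just constructed. Let $y_2$ be another solution of \eqref{fp}, and suppose that they agree for $t<t_0$, where $0\le t_0<T$. Let $D(r)$ be the infimum of $\|y\|_{\mathcal Y_0}$ over all $y$ with support in $[0,2]$ that equal $y_2-y_1$ for $t<t_0+r$. Apply Lemma \ref{short}, translated to $t_0$, to $\mathfrak F(y_2)-\mathfrak F(y_1)$. It shows that $D(r)\to0$ as $r\to0$. So for small $r$ and nearly optimal $y$, the element $y_1+y$ lies in the domain of $\mathfrak F$. By causality,
\[
y_2-y_1=\chi_r(\cdot-t_0)\big(\mathfrak F(y_1+y)-\mathfrak F(y_1)\big)\qquad\text{for }t<t_0+r .
\]
Thus $D(r)\le Cr^{1/20}D(r)$, and the two solutions agree beyond $t_0$. This proves uniqueness, and completes (1) and (2).

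\emph{Proof of (3).} Suppose that such a subsequence exists. Let $[U^\sharp]_s$ be the infimum of the $\sX^s$ norms of the pairs that agree with $U^\sharp$ for $t<T$. By assumption and Lemma \ref{Z}, $[U^\sharp]_{s_0}$ is bounded. Take nearly optimal extensions $U_0\in\sX^{s_0}$ and $U_2\in\sX^{s_2}$. Since $\varrho$ is causal, $\varrho_\ell*U_0+U_2-\varrho_\ell*U_2$ is also an extension. For $\ell\le1$ it gives
\[
[U^\sharp]_{s_1}\lesssim\ell^{-0.15}+\ell^{0.1}[U^\sharp]_{s_2},\qquad\text{and hence}\qquad [U^\sharp]_{s_1}\lesssim(1+[U^\sharp]_{s_2})^{3/5}.
\]
The first two terms of \eqref{split} are linear in $U-\varepsilon Z$, and their other arguments are bounded in $\sX^{s_0}$. So for $t<T$, in the norm of $\sF^{s_2}\times B^{s_2+1/2}$,
\begin{equation}\label{div}
\sL_\theta U^\sharp=-\varepsilon^2c_N\big(\st(\one_{[0,1]}\vartheta[\eta^N]'),\,0\big)+O\big(1+[U^\sharp]_{s_1}\big).
\end{equation}
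Theorem \ref{lin} now yields $[U^\sharp]_{s_2}\lesssim c_N$, so the error in \eqref{div} is $O(c_N^{3/5})$. The left side of \eqref{div} is bounded in the sense of distributions. Dividing by $c_N$, we find that $\vartheta[\eta^N]'\to0$ in distributions on $(0,T)\times\TT$. The slopes $(\eta^N)'$ are uniformly H\"older in $(t,x)$ and equal $\eta_0'$ at $t=0$. Hence $\vartheta[\eta_0]'=0$, which contradicts Lemma \ref{flat}.

\emph{Proof of (4).} Here $\varepsilon=0$ and $b_*=-1$, so the first assertion is a case of (2). If $U$ also solved the problem with $b=0$ on some $[0,T]$, subtracting the two weak formulations would give $\vartheta[\eta]'=0$ there. At $t=0$ this again contradicts Lemma \ref{flat}.
\end{proof}

\end{document}
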